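# Optimal degree bounds in Morita's good reduction theorem

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $A$ be an abelian variety of dimension $g$ over a number field $E$ whose adjoint Mumford–Tate group has $\mathbb Q$-rank $0$. By Morita's conjecture, now a theorem, $A$ acquires good reduction everywhere over a finite extension $E_1$ of $E$. We determine, for every $g$, the best possible bound for $[E_1:E]$. It equals $6^gg!$ for $g\ge7$. If $A$ does not contain, geometrically and up to isogeny, the square of an elliptic curve, the best bound is $144^rr!$ for $g=2r$ and $8\cdot144^rr!$ for $g=2r+1\ge3$. Up to exponential factors, these bounds are the square root and the fourth root of the Minkowski bound known before.

**Key words**: abelian varieties, good reduction, Mumford–Tate groups, inertia groups, finite linear groups, and Shimura curves.

**MSC 2020**: 11G10, 11G18, 14K15, and 20C15.

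## §1. Introduction

Let $E\subset\mathbb C$ be a number field, with algebraic closure $\overline E\subset\mathbb C$. Let $A$ be an abelian variety over $E$ of dimension $g\ge1$. We write $H_A$ for the Mumford–Tate group of $A_{\mathbb C}$, and $H_A^{\rm der}$ and $H_A^{\rm ad}$ for its derived and adjoint groups.

**1.1. Definition.** We call $A$ *anisotropic* if $H_A^{\rm ad}$ has $\mathbb Q$-rank $0$.

Morita [12] conjectured that an anisotropic $A$ extends to an abelian scheme over the ring of integers of some finite extension $E_1$ of $E$. After work of Morita and Paugam [13], Vasiu proved this when $A$ has *compact factors*, that is, when every simple factor of $H_A^{\rm ad}$ acquires a compact factor over $\mathbb R$ ([24], Theorem 1.2). The whole conjecture was proved by Lee [10], and again by Madapusi Pera [11]. We take their theorem as known and ask how small $E_1$ can be.

Let $d(A)$ be the least possible degree $[E_1:E]$. Put $R(g):=6^gg!$ for $g\ge7$, and

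| $g$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $R(g)$ | 12 | 192 | 1296 | 155520 | 1244160 | 39191040 |

For $r\ge0$ put
$$T(2r):=144^r\,r!,\qquad T(2r+1):=8\cdot144^r\,r!.$$

**1.2. Basic Theorem.**

**(a)** *If $A$ is anisotropic, then $d(A)\le R(g)$.*

**(b)** *If moreover $g\ge2$ and no abelian subvariety of $A_{\overline E}$ is isogenous to the square of an elliptic curve, then $d(A)\le T(g)$.*

**(c)** *Both bounds are attained in every dimension to which they apply, over suitable number fields. In (a) equality is attained by varieties with compact factors.*

**(d)** *For each $n\ge3$ there is a geometrically simple $A$ of dimension $2n$, with compact factors and without complex multiplication, such that $d(A)\ge10^{n-1}(n-1)!$.*

Part (b) applies to every geometrically simple anisotropic $A$ with $g\ge2$. We do not determine the exact maximum for this smaller class. For even $g$, parts (b) and (d) give it up to an exponential factor.

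The best earlier bound is due to Philip [15], who builds on Silverberg and Zarhin [23]. Every abelian variety becomes semistable over an extension whose degree divides the Minkowski number $M(2g)$, and for general abelian varieties this is optimal at least up to a power of $2$. For $g=1,2,3,4$ one has $M(2g)=24$, $5760$, $2903040$, $1393459200$. Up to $O(g)$, the logarithms of $M(2g)$, $R(g)$, and $T(g)$ are
$$2g\log g,\qquad g\log g,\qquad \tfrac12g\log g.$$
This gain cannot be obtained one prime at a time: for each odd $\ell$, the $\ell$-part of $M(2g)$ is attained by a variety with complex multiplication [14]. The analogous question for the field of definition of endomorphisms was solved by Guralnick and Kedlaya [7] and by Rémond [16].

The idea of the proof is as follows. Apart from powers of elliptic curves, an isotypic anisotropic variety has either a large field of central endomorphisms, or a Tate module built from tensor products and exterior powers of small representations. Minkowski's method, in the form given by Schur and Serre [19], then gives a good bound. It is too weak only for powers of surfaces with quaternionic multiplication, and for these we prove a bound on finite groups of quaternionic matrices. The classification of finite simple groups enters there and through [16].

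Our examples follow Rémond in twisting powers of elliptic curves, and Philip in prescribing wild inertia at several primes. The examples for (b) come from the Shimura curve of discriminant $6$.

Section 2 collects facts on inertia groups and numerical estimates. Section 3 treats isotypic varieties. Section 4 proves the Basic Theorem.

## §2. Preliminaries

Subsection 2.2 expresses $d(A)$ through inertia groups. Subsections 2.3 to 2.5 set up Minkowski's method with explicit constants.

**2.1. Notations and conventions.** For a prime $\lambda$ of a number field $K$, let $K_\lambda$ be the completion, $k_\lambda$ the residue field, and $q:=|k_\lambda|$. The letter $\ell$ denotes a rational prime, $\omega$ a primitive cube root of $1$, and $\mathfrak S_r$ the symmetric group.

Products and abelian subvarieties of anisotropic varieties are anisotropic. An elliptic curve is anisotropic if and only if it has complex multiplication (CM). The function $T$ is increasing and satisfies
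$$T(m)T(n)\le T(m+n),\qquad r!\,T(h)^r\le T(rh)\quad(h\ge2).\tag{1}$$

**2.2. Inertia groups.** Let $A$ be anisotropic, and let $v$ be a place of $E$ above a prime $p$. We recall some facts from [22], §2. Inertia at $v$ acts on $V_\ell(A)$, for $\ell\ne p$, through a finite group $\Phi_v$ independent of $\ell$. The characteristic polynomials are integral, and $\Phi_v$ acts faithfully on $A[m]$ for $m\ge3$ prime to $p$. Its Sylow $\ell$-subgroups are cyclic for $\ell\ne p$. The action comes from automorphisms of the potential good reduction $\overline A$.

Suppose a number field $K$ lies in ${\rm End}(A)\otimes\mathbb Q$. Then $\Phi_v$ acts faithfully on each component $V_\lambda(A)$ with $\lambda\nmid p$. Indeed, for $\sigma\ne1$ the abelian variety $(\sigma-1)\overline A$ is non-zero and carries an action of $K$, so its rational Tate module is free over $K\otimes\mathbb Q_\ell$.

**2.2.1. Lemma** (Philip [15]). *The number $d(A)$ is the least common multiple of the orders $|\Phi_v|$. It divides the degree of every extension over which $A$ has good reduction everywhere.*

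*Proof:* In such an extension all ramification indices above $v$ are divisible by $|\Phi_v|$. Hence the least common multiple $d$ divides the degree.

Conversely, take the smallest extension of $E_v^{\rm nr}$ over which $A$ has good reduction. The subfield fixed by a lift of Frobenius has degree $|\Phi_v|$ over $E_v$, and $A$ has good reduction over it. Enlarge it to a field $L_v$ of degree $d$. Krasner's lemma and weak approximation give an $E_1$ of degree $d$ with $E_1\otimes_EE_v=L_v$ at all bad places $v$. $\square$

Thus $d$ is invariant under isogenies, $d(A\times B)$ divides $d(A)d(B)$, and $d(A)$ divides $[E':E]\,d(A_{E'})$ for each finite extension $E'/E$.

**2.3. Minkowski's method.** Let $w_i(K)$ be the largest integer dividing $q^i-1$ for almost all $\lambda$. Put
$$S_K(n):=\prod_{i=1}^nw_i(K),\qquad P_K(n):=\prod_{i=2}^nw_i(K),\qquad M(2n):=\prod_{i=1}^nw_{2i}(\mathbb Q).$$
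The number $w_1(K)$ counts the roots of unity in $K$. So $2\le w_1(K)\le2[K:\mathbb Q]^2$. Let $X_\ell\subset\mathbb Z_\ell^\times$ be the image of the cyclotomic character of $K$.

**2.3.1. Lemma.**

**(a)** *Let $G$ be a linear algebraic group over $K$. A finite group $\Phi$ that embeds in $G(K_\lambda)$ for almost all $\lambda$ embeds in $G(k_\lambda)$ for almost all $\lambda$.*

**(b)** *If an integer divides $c\,q^a\prod_j(q^{i_j}-1)$ for almost all $\lambda$, then it divides $c\prod_jw_{i_j}(K)$. It suffices to consider the $\lambda$ that are inert in a given cyclic cubic extension of $K$ or, for $K=\mathbb Q$, in a given real quadratic field.*

*Proof:* Partition the variety of injective homomorphisms $\Phi\to G$ into finitely many smooth connected pieces. If a piece has a $K_\lambda$-point, its field of constants has a prime of degree one above $\lambda$. For large $\lambda$ the Lang–Weil estimate then gives a $k_\lambda$-point. This proves (a).

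For (b), fix $\ell$. If $X_\ell$ is procyclic, let $x$ be a generator. Otherwise $X_\ell=\{\pm1\}\times(1+2^m\mathbb Z_2)$ with $m\ge2$, and we put $x=-1-2^m$. This $x$ minimizes $v_\ell(x^i-1)$ on $X_\ell$ for all $i$ at once. By Chebotarev's theorem we can take $q$ close to $x$.

The condition of being inert is independent of this choice, unless the given extension lies in $K(\mu_{\ell^\infty})$. In that case $x$ acts non-trivially on it: either $x$ generates $X_\ell$, or the extension is $\mathbb Q(\sqrt2)/\mathbb Q$ and $x=-5$. $\square$

In particular, if $G$ is an inner form of ${\rm GL}_n$ or ${\rm PGL}_n$, then $|\Phi|$ divides $S_K(n)$ or $P_K(n)$, respectively.

For $K=\mathbb Q$ we have $(w_1,\dots,w_6)=(2,24,2,240,2,504)$. A quadratic field $\mathbb Q(\sqrt\delta)$ has the same values, with these exceptions:

| $\delta$ | values that change |
|---|---|
| $-1$ | $w_1=w_3=w_5=4$ |
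| $2$ | $w_2=48$, $w_4=480$, $w_6=1008$ |
| $-3$ | $w_1=w_5=6$, $w_3=18$ |
| $5$ | $w_2=120$, $w_6=2520$ |
| $-7$ | $w_3=14$ |
| $-11$ | $w_5=22$ |
| $13$ | $w_6=6552$ |

Hence, for $[K:\mathbb Q]\le2$,
$$\begin{gathered}S_K(2)\le240,\quad S_K(3)\le2592,\quad S_K(4)\le622080,\quad S_K(6)<2\cdot10^9,\\ P_K(2)\le120,\quad P_K(4)\le103680.\end{gathered}\tag{2}$$
For a cubic field, $w_1=2$ and $w_2\le168$.

**2.4. Lemma.** *If $[K:\mathbb Q]\le e$ and $n\ge2$, then*
$$S_K(n)\le b_e(n):=\tfrac15\,(15e^{3/2})^n\,n!.$$

*Proof:* Put $\kappa(n):=\sum_{5\le\ell\le n+1}\ell\log\ell/(\ell-1)^2$. We have
$$\kappa(n)\le\log n-0.88\quad(n\ge3),\qquad\kappa(n)\le\log n-1\quad(n\ge7).\tag{3}$$
For $n\le30$ this follows from the values of $\kappa$ at its jumps $n=4,6,10,12,16,18,22,28,30$. They are less than $0.503$, $0.882$, $1.15$, $1.38$, $1.57$, $1.74$, $1.89$, $2.02$, $2.14$. For $n\ge31$, use the estimate
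$$\sum_{\ell\le x}\frac{\log\ell}{\ell}<\log x-1.33+\frac1{\log x}\qquad(x\ge32)$$
of [17], (3.23). Combine it with $\sum_\ell\bigl(\ell/(\ell-1)^2-1/\ell\bigr)\log\ell<2$, and note that the terms $\ell=2,3$ omitted from $\kappa$ add up to more than $2.21$.

Let $c_\ell:=[\mathbb Z_\ell^\times:X_\ell]$, so that $\prod_\ell c_\ell\le e$. Let $\sigma_\ell$ be the $\ell$-part of $S_K(n)$.

For odd $\ell$ write $X_\ell=\mu_t\times(1+\ell^m\mathbb Z_\ell)$. Then $c_\ell=(\ell-1)\ell^{m-1}/t$ and
$$v_\ell(\sigma_\ell)=m\lfloor n/t\rfloor+v_\ell(\lfloor n/t\rfloor!)\le\frac nt\Bigl(m+\frac1{\ell-1}\Bigr).$$
This gives $\sigma_3\le(3^{3/4}c_3^{3/2})^n$. It also shows that the primes $\ell\ge5$ with $c_\ell=1$ contribute at most $\exp(n\kappa(n))$.

If $\ell\ge5$ and $c_\ell>1$, then $\sigma_\ell\le c_\ell^{3n/2}$. This is clear for $t=\ell-1$, where $m\ge2$. Otherwise $a:=(\ell-1)/t\ge2$, and it suffices to treat $m=1$. For $t=1$ use $\frac54\log\ell\le\frac32\log(\ell-1)$. For $t\ge2$ use $\ell\le(2a+1)^{t/2}$ and $\frac58\log(2a+1)\le\frac32\log a$.

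For $\ell=2$ there are two possibilities, each with some $m\ge2$. In the first, $v_2(w_i)=m+v_2(i)$ for all $i$, and $c_2=2^{m-1}$. In the second, this formula holds for even $i$, while $v_2(w_i)=1$ for odd $i$, and $c_2\ge2^{m-2}$. Both give $\sigma_2\le\frac12(2^{5/2}c_2^{3/2})^n$.

Altogether $S_K(n)\le\frac12\bigl(12.9\,e^{3/2}\exp\kappa(n)\bigr)^n$. This proves the case $n=2$. For $n\ge3$, apply (3) and Stirling's inequality $n^n\le n!\exp(n)/\sqrt{2\pi n}$. $\square$

**2.5. Comparison with $T$.** We have $T(4)=41472$, $T(6)=17915904$, $T(8)>10^{10}$, $T(9)>8\cdot10^{10}$, and $T(10)>7\cdot10^{12}$. Since $T(h+2)=144(\lfloor h/2\rfloor+1)T(h)$, we obtain the following rule.

$(*)$ *If $C\,b_e(x)\le T(h)$ with $e\le4$ and $x\le h/2$, then the inequality remains true when $x$ increases by $1$ and $h$ by at least $2$.*

Starting from $(m,n)=(5,2)$ and $(3,3)$ in the first line, and from $(3,2)$ in the second, we get for $m,n\ge2$:
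$$2\,b_2(m)b_2(n)\le T(mn)\qquad\text{if }mn\ge9,\tag{4}$$
$$9\,b_3(m)b_3(n)\le T(\lfloor3mn/2\rfloor)\qquad\text{if }mn\ge6.\tag{5}$$

## §3. The isotypic case

The goal of this Section is the following result.

**3.1. Theorem.** *Let $A$ be anisotropic. Assume that $A_{\overline E}$ is isogenous to a power of a simple abelian variety of dimension at least $2$. Then $d(A)\le T(g)$.*

Proposition 3.2 supplies the group theory needed for quaternionic multiplication. Subsections 3.3 and 3.4 describe the representation of $H_A$. The proof is completed in Subsection 3.5.

**3.2. Proposition.** *Let $D$ be an indefinite quaternion division algebra over $\mathbb Q$, and let $\dagger$ be a positive involution of ${\rm M}_n(D)$. Every finite group $\Gamma$ of automorphisms of $({\rm M}_n(D),\dagger)$ has order at most $T(2n)/12$.*

*Proof:* Put $N:=2n$. We view $\Gamma$ inside ${\rm GL}_n(D)/\mathbb Q^\times$. Each lift $\gamma$ of an element of $\Gamma$ satisfies $\gamma^\dagger\gamma\in\mathbb Q_{>0}$.

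If $n=1$, then $\Gamma\subset{\rm PGL}_2(\mathbb R)$ is cyclic or dihedral, and its elements have order $1,2,3,4$, or $6$. So $|\Gamma|\le12$.

Let $n\ge2$. The involution is of orthogonal type. Reduction modulo a large prime $q$ embeds $\Gamma$ in a projective group of orthogonal similitudes, of order
$$2q^{n(n-1)}(q^n\pm1)\prod_{i<n}(q^{2i}-1).$$
By Lemma 2.3.1, $|\Gamma|$ divides $M(N)$.

Suppose $|\Gamma|=M(N)$, and take $q\equiv3\pmod8$. Then $\Gamma$ contains a Sylow $2$-subgroup of that finite group. So some $\gamma$ reduces to the class of a reflection. Write $\gamma^2=c\in\mathbb Q^\times$. The integer ${\rm Trd}(\gamma)^2/c$ lies in $[0,N^2]$ and is congruent to $(N-2)^2$ modulo $q$, so it equals $(N-2)^2\ne0$. Thus $c$ is a square, and one of $(1\pm\gamma/\sqrt c)/2$ is an idempotent of reduced trace $1$. This is impossible, as $D$ is a division algebra.

Therefore $|\Gamma|\le M(N)/2$. For $n=2,3,4,5$ this is enough, since
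$$2880<3456,\quad1451520<1492992,\quad696729600<859963392,\quad M(10)/2<2\cdot10^{11}<T(10)/12.$$

For $n\ge6$ we argue by induction, using the usual reductions of Clifford theory. We may assume $\Gamma\ne1$. Let $\Delta$ be a minimal normal subgroup of $\Gamma$, and let $\mathcal R$ be the $\mathbb Q$-span of its lifts. This algebra is stable under $\Gamma$ and $\dagger$. By positivity it is semisimple, and $\dagger$ fixes its central idempotents.

**(i)** *$\mathcal R$ is not simple.* Let $\epsilon_1,\dots,\epsilon_t$ be its primitive central idempotents. Write $\epsilon_i{\rm M}_n(D)\epsilon_i\simeq{\rm M}_{n_i}(D)$, with $\sum n_i=n$. As $\Gamma$ only permutes idempotents with equal $n_i$, the subgroup fixing all of them has index at most $n!/\prod n_i!$. An element acting trivially on all the algebras ${\rm M}_{n_i}(D)$ is the class of some $\sum\pm\epsilon_i$. By induction,
$$|\Gamma|\le\frac{n!}{\prod n_i!}\;2^{t-1}\prod_i\frac{144^{n_i}n_i!}{12}\le\frac{T(2n)}{12}.$$

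**(ii)** *The center of $\mathcal R$ is a field $K$ of degree $e\ge2$.* The subgroup fixing $K$ pointwise has index at most $e$. It acts on the commutant of $K$ through a group of order dividing $P_K(N/e)$. The kernel consists of classes of elements $z\in K^\times$. The map $z\mapsto z/z^\dagger$ takes it to roots of unity. The classes with $z=z^\dagger$ satisfy $z^2\in\mathbb Q$, so there are at most $e$ of them.

Hence $|\Gamma|\le e^2S_K(N/e)$. This is at most $32n^4$ if $e=N$. Otherwise $e\le n$, and Lemma 2.4 bounds it by $n^2(42.5)^nn!/5$. Both numbers are less than $T(2n)/12$.

**(iii)** *A subgroup of index at most $n$ normalizes a central simple subalgebra of degree $k$, with $1<k<N$.* Then
$$|\Gamma|\le nP_{\mathbb Q}(k)P_{\mathbb Q}(N/k)\le\tfrac n4\,b_1(k)b_1(N/k)\le4.5\,n\,15^nn!<T(2n)/12.$$

We may now assume $\mathcal R={\rm M}_n(D)$. Taking commutators of lifts embeds the centralizer of $\Delta$ in $\Gamma$ into ${\rm Hom}(\Delta,\pm1)$. If $\Delta$ is a product of $t\ge2$ non-abelian simple groups, their lifts span commuting central simple algebras of degree $N^{1/t}$, and (iii) applies. Two cases remain.

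**(iv)** *$\Delta$ is abelian.* Then $\Delta$ is an elementary $2$-group, equal to its own centralizer, with a non-degenerate commutator pairing. Lifts of its elements form a basis of $\mathcal R$. So $|\Delta|=N^2$ and $N=2^m$ with $m\ge4$. We get
$$|\Gamma|\le N^2\,|{\rm Sp}_{2m}(\mathbb F_2)|\le N^{2m+3}\le12^{N-1}\le T(2n)/12.$$

**(v)** *$\Delta$ is non-abelian simple.* Then $\Gamma\subset{\rm Aut}(\Delta)$, and $\Delta$ is irreducible in ${\rm PGL}_N(\mathbb C)$. If $\Gamma$ is imprimitive, it acts faithfully on the blocks, so $|\Gamma|\le N!$. If it is primitive, Collins' theorem ([3], Theorem A) gives $|\Gamma|\le(N+1)!$ for $N>12$ and $|\Gamma|\le448345497600$ for $N=12$.

This suffices for $n\le85$. Indeed, the sequence $T(2n)/(2n+1)!$ has successive ratios $72/(2n+3)$. It therefore rises and then falls, and it exceeds $12$ at both $n=1$ and $n=85$.

Let $n\ge86$. If $\Delta$ is sporadic or the Tits group, then $|\Gamma|<10^{55}<T(2n)/12$.

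If $\Delta$ is of Lie type in characteristic $p$, the order formulas ([9], §5.1) give $|\Delta|\le|\Delta|_p^3$ and $|{\rm Out}(\Delta)|\le2\log_2|\Delta|$. The $p$-part of $M(N)$ is at most $p^{Np/(p-1)^2}\le4^N$. Hence $|\Gamma|\le12N\cdot64^N$. This is at most $T(2n)/12$, because $288\,n\,(28.5)^n\le n!$ for $n\ge86$.

Finally, let $\Delta$ be alternating of degree $m$. The bound is clear for $m\le n$. If $m>n$, then $N<2m$. For $m>86$ the only non-trivial irreducible projective representation of degree less than $2m$ is the standard one ([9], §5.3). It is defined over $\mathbb Q$, so $\mathcal R\simeq{\rm M}_N(\mathbb Q)$. This contradicts $\mathcal R={\rm M}_n(D)$. $\square$

**3.3. Notations.** Let $A$ be as in Theorem 3.1, and put $V:=H_1(A(\mathbb C),\mathbb Q)$. Let $K$ be the center of $\mathcal E:={\rm End}(A_{\overline E})\otimes\mathbb Q$. It is a totally real or a CM field. Let $\mathcal L$ be the commutant of $\mathcal E$ in ${\rm End}(V)$, which is the algebra generated by $H_A$. Put $e:=[K:\mathbb Q]$, and let $u$ and $f$ be the degrees of the central simple $K$-algebras $\mathcal E$ and $\mathcal L$. Then
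$$2g=euf.$$

Let $\mathfrak h\subset\mathcal L$ be the $K$-span of ${\rm Lie}(H_A^{\rm der})$. It is a semisimple Lie algebra over $K$, and it acts irreducibly on the simple module $W$ of $\mathcal L\otimes_K\overline K$. Thus $\dim W=f$ and
$$W=W_1\otimes\dots\otimes W_s,$$
with one factor for each simple ideal of $\mathfrak h_{\overline K}$.

Let $E'$ be the field of definition of $\mathcal E$. Let $\Gamma\subset{\rm Gal}(E'/E)$ be the subgroup acting trivially on $K$. Its order divides $P_K(u)$, and
$$d(A)\le e\,|\Gamma|\,d(A_{E'}).\tag{6}$$

By Subsection 2.2, each inertia group of $A_{E'}$ embeds in $(\mathcal L\otimes_KK_\lambda)^\times$ for almost all $\lambda$. By Deligne ([5], 2.9 and 2.11), ${\rm Gal}(\overline E/E)$ preserves the $\mathbb Q$-spaces of Hodge classes on the powers of $A$. It therefore normalizes $\mathfrak h$ and permutes its $K$-simple ideals, which are Hodge substructures of ${\rm End}(V)$.

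**3.4. Lemma.** *Assume $e\le3$.*

**(a)** *The algebra $\mathfrak h$ is non-zero and has at most $e$ simple ideals over $K$.*

**(b)** *The $\mathfrak h$-module $W$ is self-dual if and only if $K$ is totally real. If $W$ is orthogonal, then $u$ is even.*

**(c)** *If $s=1$, then $H^{\rm ad}_{A,\mathbb R}$ has no compact factor, $\mathfrak h_{\overline K}\simeq\mathfrak{sl}_k$, and $W$ is an exterior power of the standard module.*

*Proof:* For $\tau:K\to\mathbb C$ put $V_\tau:=V\otimes_{K,\tau}\mathbb C$. Let $x$ be the component in ${\rm Lie}(H_A^{\rm der})_{\mathbb C}$ of the derivative of the Hodge cocharacter. By the definition of $H_A$, no proper $\mathbb Q$-ideal of ${\rm Lie}(H_A^{\rm der})$ contains $x$ in its complexification.

(a) If $\mathfrak h=0$, then $A$ has CM, and $e$ is twice the dimension of its simple factor. This contradicts $e\le3$. Next, $x$ has at most two eigenvalues on $V_\tau$, so it acts non-trivially on at most one tensor factor. Each simple ideal of $\mathfrak h$ must contain such a factor for at least one $\tau$.

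(b) If $K$ is totally real, a polarization gives an invariant $K$-bilinear alternating form on $V$. So $W$ is self-dual, and its multiplicity $u$ is even if it is orthogonal.

Suppose that $K$ is imaginary quadratic and $W$ is self-dual. Then $x$ has the eigenvalues $\pm\frac12$ on both $V_\tau$ and $V_{\bar\tau}$. The central component of the Hodge cocharacter is therefore scalar on $V$, and $H_A=\mathbb G_m\cdot H_A^{\rm der}$. It follows that $V_\tau\simeq V_{\bar\tau}$ as $H_A$-modules. This is impossible, as $H_A$ generates $\mathcal L$.

(c) If $K$ is totally real, both Hodge types occur in every $V_\tau$. So $x$ is non-zero in every simple factor. If $K$ is imaginary quadratic, there is only one simple factor, and $x\ne0$. Thus no real factor is compact.

By [4], 2.3.8 (see also [24], 3.2), a simple factor of $H_A^{\rm ad}$ is the Weil restriction of a classical, non-trialitarian group over a totally real field. If it is not of type $A$, it comes from one of the following forms:

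- an alternating form;
- a quadratic form of rank at least $5$;
- a hermitian form of rank at least $2$ over a quaternion division algebra;
- a skew-hermitian form of rank at least $4$ over such an algebra.

These forms are isotropic at all finite places. They are isotropic at the real places too, since there the groups are non-compact of hermitian type. The Hasse principle ([18], Chapters 6 and 10) then contradicts anisotropy. So the type is $A$, and $W$ is an exterior power by [4], Table 1.3.9. $\square$

**3.5. The proof of Theorem 3.1.** We distinguish four cases. Lemmas 2.3.1 and 2.4 are used throughout.

**3.5.1. The case $e\ge4$.** Put $N:=2g/e$. The action of $K$ is defined over an extension of degree at most $e$. By Subsection 2.2, $d(A)\le eS_K(N)$.

If $N=1$, this is at most $16g^3\le T(g)$. Let $N\ge2$. For $e=4$ we have $4b_4(N)\le120^NN!\le T(g)$. For $e\ge5$ we have $15e^2\le12^{e/2}$ and $N\le g/2$. Hence $e\,b_e(N)\le12^gN!/5\le T(g)$.

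**3.5.2. The case $e\in\{2,3\}$, with $u\ge2$ or $\mathfrak h$ not simple.** We claim that there are $m\ge n\ge2$ with $2g=emn$ and
$$d(A)\le e\cdot e!\;S_K(m)P_K(n).$$
If $u\ge2$, take $\{m,n\}=\{u,f\}$ and use (6). If $u=1$, pass to a further extension of $E'$ of degree at most $e!$ whose Galois group preserves each simple ideal of $\mathfrak h$. Inertia then normalizes the central simple algebra generated by one ideal, and also its commutant. Let $m$ and $n$ be their degrees. Their normalizer is an inner form of $({\rm GL}_m\times{\rm GL}_n)/\mathbb G_m$, which gives the claim.

Inequalities (4) and (5) settle all but four triples $(e,m,n)$. Three of these follow from Subsection 2.3:

| $(e,m,n)$ | bound for $d(A)$ |
|---|---|
| $(2,4,2)$ | $4\cdot622080\cdot120<T(8)$ |
| $(2,3,2)$ | $4\cdot2592\cdot120<T(6)$ |
| $(3,2,2)$ | $18\cdot336\cdot168<T(6)$ |

In the case $(2,2,2)$ we have $u=f=2$, since for $u=1$ the module $W$ would be orthogonal. The order of $\Gamma\subset{\rm PGL}_2(\mathbb C)$ divides $w_2(K)\le120$. A subgroup of order $120$ would contain an element of order $60$, but $2\cos(\pi/30)\notin K$. So $|\Gamma|\le60$, and $d(A)\le2\cdot60\cdot240<T(4)$.

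In the two remaining cases $e\le3$, the algebra $\mathfrak h$ is simple over $K$, and $u=1$ or $e=1$.

**3.5.3. The case $s\ge2$.** The $W_i$ are Galois conjugate, so they have a common dimension $k$. Put $\rho:=ks$. Let $F$ be the extension of $K$ of degree $s$ corresponding to the Galois set of the $W_i$.

Inertia lies in the subgroup $G\subset\mathcal L^\times$ that permutes the algebras ${\rm End}(W_i)$. For almost all $\lambda$, put $\overline F:=O_F/\lambda O_F$. Then
$$|G(k_\lambda)|=(q-1)\,|{\rm PGL}_k(\overline F)|\,|{\rm Aut}(\overline F/k_\lambda)|.\tag{7}$$
This divides the order of the group of semilinear automorphisms of $\overline F^{\,k}$ over $k_\lambda$, which is a subgroup of ${\rm GL}_\rho(k_\lambda)$. Hence
$$d(A)\le e\,P_K(u)\,S_K(\rho),\qquad g=euk^s/2.$$
If $\rho=4$, then $W$ is orthogonal, so $u$ is even.

Suppose $u\ge2$, so that $e=1$. Using $(*)$ in the second and third items, we find:

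- If $\rho\ge8$, then $g\ge\rho u$, and (4) applies.
- If $\rho=6$, then $g\ge4u$, and $d(A)\le23224320\,b_1(u)/2\le T(4u)$.
- If $\rho=4$ and $u\ge4$, then $d(A)\le23040\,b_1(u)/2\le T(2u)=T(g)$.
- If $\rho=4$ and $u=2$, then $g=4$ and $F$ is real quadratic. At inert primes, (7) equals $2q^2(q-1)(q^4-1)$. So $d(A)\le24\cdot2\cdot2\cdot240<T(4)$.

Suppose $u=1$. If $g\ge2\rho$, then $d(A)\le3b_3(\rho)\le T(2\rho)\le T(g)$. For $e=1$ the module $W$ is symplectic, so $k$ is even and $s$ is odd. The possibilities with $g<2\rho$ are therefore the following.

- $e=2$ and $\rho=6$. Here $g\ge8$, and $d(A)<4\cdot10^9<T(8)$ by (2).
- $e=1$ and $(k,s)=(2,5)$. Here $g=16$, and $d(A)\le b_1(10)<T(16)$.
- $e=1$ and $(k,s)=(2,3)$. Here $g=4$ and $F$ is a totally real cubic field. Let $K'$ be the real field $\mathbb Q(\sqrt{{\rm disc}\,F})$. At primes of $K'$ inert in the cyclic cubic extension $FK'$, formula (7) gives $3q^3(q-1)(q^6-1)$. So $d(A)\le6\,w_6(K')\le39312<T(4)$.

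**3.5.4. The case $s=1$.** By Lemma 3.4 (c), $W$ is the $j$-th exterior power of the standard module of $\mathfrak{sl}_k$. We may assume $1\le j\le k/2$.

**(i)** *$K$ is imaginary quadratic.* Then $u=1$, $g=f$, and $j<k/2$. If $j=1$, then $H_A^{\rm der}$ is the special unitary group of an indefinite hermitian form of rank $k\ge3$ over $K$. That form is isotropic by the Hasse–Minkowski theorem, which is excluded.

So $j\ge2$, $k\ge5$, and $g\ge2k$. As $W$ is not self-dual, $\mathfrak h$ is an inner form, and its normalizer is connected with center $\mathbb G_m$. Thus $d(A)\le2S_K(k)\le2b_2(k)\le T(2k)\le T(g)$.

**(ii)** *$K$ is totally real and $k>2$.* Then $k=2j$. Let $K'/K$ be an extension of degree at most $2$ over which $\mathfrak h$ is inner. Inertia normalizes $\mathfrak h$ and preserves the polarization form. The group defined by these two conditions maps to ${\rm Aut}(\mathfrak h)$ with kernel $\pm1$. Therefore
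$$d(A)\le4e\,P_K(u)\,P_{K'}(k).$$

If $k=4$, then $W$ is orthogonal, so $u$ is even, $e=1$, and $g=3u$. By (2), $d(A)\le414720\,P_{\mathbb Q}(u)$. For $u=2$ this is $9953280<T(6)$. For $u\ge4$ we have $207360\,b_1(u)\le T(3u)$ by $(*)$.

If $k\ge6$, then $f\ge3k$, and there are three possibilities.

- If $e\ge2$, then $u=1$, $g\ge3k$, and $d(A)\le6\,b_6(k)\le T(3k)$.
- If $e=1$ and $u\ge2$, then $g\ge ku$, and $d(A)\le b_2(k)b_1(u)\le T(ku)$ by (4).
- If $e=u=1$, then $d(A)\le2b_2(k)$. For $k=6$ we have $g=10$ and $2b_2(6)<2\cdot10^{12}<T(10)$. For $k\ge8$ we have $g\ge2k$ and $2b_2(k)\le T(2k)$.

**(iii)** *$K$ is totally real and $k=2$.* If $u=1$, then $\mathcal L={\rm M}_2(K)$. Goursat's lemma gives $H_A^{\rm der}={\rm Res}_{K/\mathbb Q}{\rm SL}_2$, which is isotropic. So $e=1$, and $\mathcal L$ is an indefinite quaternion division algebra $D$ over $\mathbb Q$. Moreover $\mathcal E\simeq{\rm M}_n(D)$ with $g=2n$. The group $\Gamma$ preserves the Rosati involution of a polarization defined over $E$. So $|\Gamma|\le T(g)/12$ by Proposition 3.2.

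It remains to see that $d(A_{E'})$ divides $12$ (compare [8]). An inertia group $\Phi_v$ of $A_{E'}$ lies in ${\rm SL}_1(D)(\mathbb Q_\ell)$ for $v\nmid\ell$. Its order therefore divides $w_2(\mathbb Q)=24$. If $8$ divides this order, rationality of traces forces a Sylow $2$-subgroup to be the quaternion group. It is not cyclic, so $v\mid2$. Now take an odd $\ell$ at which $D$ ramifies. The quaternion group spans the split algebra $(-1,-1)_{\mathbb Q_\ell}$ inside the division algebra $D\otimes\mathbb Q_\ell$, a contradiction.

By (6), $d(A)\le T(g)$. This ends the proof of Theorem 3.1. $\square$

## §4. Proof of Theorem 1.2 and examples

Subsection 4.1 proves parts (a) and (b). Lemma 4.2 produces abelian varieties with prescribed inertia. Examples 4.3 to 4.5 prove parts (c) and (d).

**4.1. The upper bounds.** We use two results of [16].

**(R)** All endomorphisms of an $n$-dimensional abelian variety in characteristic $0$ are defined over an extension of degree at most $2\alpha(n)6^{n-1}n!$. Here $\alpha(2)=2$, $\alpha(4)=5$, $\alpha(6)=7/6$, and $\alpha(n)=1$ otherwise.

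**(F)** (Feit's theorem, proved in [16]; see also [1].) A finite subgroup of ${\rm GL}_n(\mathbb Q(\omega))$ has order at most $6^nn!$, except that the bound is $155520$ for $n=4$ and $39191040$ for $n=6$. A finite subgroup of ${\rm GL}_n(\mathbb Q(i))$ has order at most $4,96,384,46080$ for $n=1,2,3,4$, and at most $3\cdot4^nn!$ for $n\ge5$.

Up to isogeny over $E$, write $A=A_0\times\prod_KA_K$. Here $A_0$ has no elliptic factor over $\overline E$, the index $K$ runs over imaginary quadratic fields, and $A_K$ is geometrically isogenous to a power of an elliptic curve with CM by $K$. We call these factors the *blocks* of $A$.

The Galois group permutes the isotypic components of $A_{0,\overline E}$ of each dimension. So Theorem 3.1 and (1) give
$$d(A_0)\le T(\dim A_0).$$

**4.1.1. The elliptic blocks.** Let $n:=\dim A_K$. Over a field of definition of the complex multiplication, inertia acts on the Tate module of a CM elliptic curve through the roots of unity $\mu_K$ of $K$ ([22], §4). If $K\ne\mathbb Q(i),\mathbb Q(\omega)$, then (R) gives
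$$d(A_K)\le\tfrac23\,\alpha(n)\,6^nn!.$$

For the other two fields, choose an elliptic curve $C/\mathbb Q$ with CM by $K$. Over $EK$ we have
$$V_\ell(A_K)=\bigl({\rm Hom}_{\overline E}(C,A_K)\otimes\mathbb Q\bigr)\otimes_KV_\ell(C).$$
Let $\Theta\subset{\rm GL}_n(K)$ be the finite group generated by $\mu_K$ and the Galois action on the first factor. All inertia groups over $EK$ embed in $\Theta$, so $d(A_K)$ divides $2|\Theta|$. For $K=\mathbb Q(i)$ we use this together with (F).

For $K=\mathbb Q(\omega)$ and $n\ge2$, we claim that $d(A_K)$ satisfies the bound of (F) itself. The factor $2$ is needed only at places above $3$, and there the Sylow $2$-subgroups of inertia are cyclic. Hence $d(A_K)$ divides $|\Theta|$, unless $\Theta$ has cyclic Sylow $2$-subgroups.

In that last case all the $\Phi_v$ have cyclic Sylow $2$-subgroups. Their orders are at most $4n$, because characteristic polynomials are integral. So $d(A_K)$ is at most $4n$ times the odd part of $S_K(n)$. For $n=2,\dots,6$ this odd part is $9$, $81$, $1215$, $3645$, $229635$, which gives $d(A_K)\le6^nn!$. For $n\ge7$, (3) gives
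$$d(A_K)\le4n\cdot3^{(3n-1)/2}\exp(n\kappa(n))\le\sqrt n\,(5.2)^nn!\le6^nn!.$$
This proves the claim.

Now let $K=\mathbb Q(\omega)$ and $n=1$. Then $d(A_K)$ divides $12$, which completes the case $g=1$. For $g\ge2$ write $A=A_K\times A'$. Since Sylow $2$-subgroups of inertia above $3$ are cyclic, $d(A)$ divides $6\,{\rm lcm}(2,d(A'))$. We have ${\rm lcm}(2,d(A'))=d(A'')$, where $A''$ is the twist of $A'$ by a quadratic character unramified at the bad places of $A'$ and ramified at some good place. Our bounds for the blocks apply equally to $A''$. So this block can be counted with the factor $6$.

**4.1.2. Multiplying the bounds.** In the situation of (b), each elliptic block has dimension one and contributes at most $8=T(1)$. Thus (b) follows from (1).

For (a), let $R^*$ agree with $R$, except that $R^*(1)=8$ and $R^*(3)=1536$. By the above, a block of dimension $n$ contributes at most $R^*(n)$. The numbers $\beta(n):=R^*(n)/(6^nn!)$ are
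$$\tfrac43,\ \tfrac83,\ \tfrac{32}{27},\ 5,\ \tfrac43,\ \tfrac76,\ 1,\ 1,\ \dots$$
They satisfy $\beta(m)\beta(n)\le\binom{m+n}m\beta(m+n)$. So $R^*(m)R^*(n)\le R^*(m+n)$, which proves (a) for $g\ne1,3$.

Let $g=3$. A block of dimension $3$ contributes at most $1296$. Blocks of dimension $1$ and $2$ contribute at most $8$ and $192$ for $\mathbb Q(i)$, and at most $6$ and $144$ otherwise. Hence $d(A)\le\max(1296,\ 6\cdot192,\ 8\cdot144,\ 8\cdot6\cdot6)=1296$. $\square$

**4.2. Lemma.** *Let $Y$ be a smooth, geometrically connected, quasi-projective variety over a number field $E_0$. Let $\mathcal B\to Y$ be an abelian scheme whose fibres over $\overline{\mathbb Q}$ are anisotropic. Let a finite étale group scheme $\Theta$ act compatibly on $Y$ and $\mathcal B$.*

*For each $\ell$ in a finite set, suppose given a finite extension $F$ of $\mathbb Q_\ell^{\rm nr}$ containing $E_0$, a cocycle $\xi:{\rm Gal}(\overline F/F)\to\Theta(\overline F)$, and a point $y\in Y(\overline F)$ with $\xi(\sigma)\sigma(y)=y$ for all $\sigma$. Let $n_\ell$ be the order of the inertia group of the resulting $F$-form of $\mathcal B_y$.*

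*Then some fibre of $\mathcal B$ has a form $A$ over a number field such that all the $n_\ell$ divide $d(A)$, and the Galois image on $T_2(A)$ contains the geometric monodromy group of $\mathcal B$.*

*Proof:* Let $U$ be a dense open subset of a representation of $\Theta$ on which $\Theta$ acts freely. Put $Z:=(Y\times U)/\Theta$ and $\mathcal A:=(\mathcal B\times U)/\Theta$. By Hilbert's Theorem 90, the twist of $U$ by $\xi$ has $F$-points. So the given form is the fibre of $\mathcal A$ at a point $z_\ell\in Z(F)$.

This point is defined over a finite extension $F_\ell$ of $\mathbb Q_\ell$, containing $E_0$, with $F/F_\ell$ unramified. After enlarging $E_0$, each $F_\ell$ is a completion of $E_0$. Fix $m\ge3$ prime to $\ell$. The Galois module $\mathcal A_z[m]$ is locally constant in $z\in Z(F_\ell)$, and hence so is the order of inertia.

Choose a dense open $Z'\subset Z$ that is finite étale over an open subset of an affine space, and move the $z_\ell$ slightly into $Z'$. Let $Z''\to Z'$ be the finite cover attached to the Frattini quotient of the $2$-adic monodromy group ([20], §10.6).

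Hilbert's irreducibility theorem with weak approximation ([21], §3.5) gives an $E_0$-point of the affine space, close to the images of the $z_\ell$, whose fibre in $Z''$ is connected. Its fibre in $Z'$ is a point $z$ with full monodromy. The residue field of $z$ has places with completions $F_\ell$ at which $z$ is close to $z_\ell$. Take $A:=\mathcal A_z$. $\square$

**4.2.1. Local data.** Let $F$ be finite over $\mathbb Q_\ell^{\rm nr}$. Its absolute Galois group has cohomological dimension $1$, and is therefore projective. Its maximal pro-$\ell$ quotient is free of infinite rank. So a surjection onto a finite $\ell$-group $\Psi$ lifts to a surjection onto any finite $\ell$-group that surjects onto $\Psi$.

In particular, let $\Pi\subset\Theta(\overline{\mathbb Q})$ be an $\ell$-group that fixes a point $y$ and acts faithfully on $\mathcal B_y$. Then we can achieve $n_\ell=|\Pi|$. Indeed, choose $F$ so that $\Theta$ is constant, $y$ is rational, and $\mathcal B_y$ has good reduction. Then let $\xi$ be a surjection onto $\Pi$.

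**4.3. Example: equality in (a).** Consider the CM curves
$$C_\omega:\ y^2+y=x^3,\qquad C_i:\ y^2=x^3-x.$$
The first has good reduction outside $3$, and its inertia group at $3$ has order $12$. The second has good reduction outside $2$, and its inertia group at $2$ has order $8$. Thus $d(C_\omega)=12=R(1)$.

For $g\ge2$ we apply Lemma 4.2 with $Y$ a point and the following data. Here $G_8$, $G_{32}$, and $G_{34}$ are the Shephard–Todd groups of orders $96$, $155520$, and $39191040$.

| $g$ | $E_0$ | $\mathcal B$ | $\Theta$ |
|---|---|---|---|
| $2$ | $\mathbb Q$ | isogenous to $C_i^2$ | $G_8$ |
| $4$ | $\mathbb Q(\omega)$ | $C_\omega^4$ | $G_{32}$ |
| $5$ | $\mathbb Q(\omega)$ | $C_\omega^4\times C_i$ | $G_{32}$ |
| $6$ | $\mathbb Q(\omega)$ | $C_\omega^6$ | $G_{34}$ |
| $3$ or $\ge7$ | $\mathbb Q(\omega)$ | $C_\omega^g$ | $\mu_6\wr\mathfrak S_g$ |

The groups $G_{32}$ and $G_{34}$ act on free $\mathbb Z[\omega]$-modules of ranks $4$ and $6$. The group $G_8$ is generated by ${\rm diag}(1,i)$ and $\frac{1+i}2\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. It is stable under complex conjugation. So it defines an étale group scheme over $\mathbb Q$, acting on a surface that is $\mathbb Q$-isogenous to $C_i^2$.

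For odd $\ell$, apply 4.2.1 to a Sylow $\ell$-subgroup of $\Theta$.

For $\ell=2$ take $F=\mathbb Q_2^{\rm nr}$. The inertia group $\Psi$ of $\mathcal B$ has order $8$ for $g=2,5$, and is trivial otherwise. It normalizes $\Theta$, and hence normalizes some Sylow $2$-subgroup $\Pi$ of $\Theta$. Lift ${\rm Gal}(\overline F/F)\to\Psi$ to a surjection onto $\Pi\rtimes\Psi$. Its first component is a cocycle. The corresponding twist has inertia group $\Pi\Psi\subset{\rm GL}(V_3(\mathcal B))$.

For $g=5$ this group has order $8|\Pi|$. For $g=2$ its order is divisible by $2|\Pi|$, since $\Psi$ does not commute with $\mathbb Q(i)$.

In all cases Lemma 4.2 gives an $A$ with $R(g)\mid d(A)$, so $d(A)=R(g)$. As $H_A$ is a torus, $A$ has compact factors.

**4.4. Example: equality in (b).** Let $\mathcal O:=\mathbb Z[\omega]\oplus\mathbb Z[\omega]j$, where $j^2=2$ and $j\omega=\bar\omega j$. It is a maximal order in the quaternion algebra $D$ of discriminant $6$. Let $\mathcal O^1$ be its group of units of norm $1$, and let $\mathfrak H$ be the upper half plane. The curve $\mathcal O^1\backslash\mathfrak H$ has genus $0$, and its elliptic points have orders $2,2,3,3$ ([6], §3).

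Consider the fine moduli scheme over $\mathbb Q$ of triples $(B,\iota,\eta)$ (see [2]). Here $B$ is an abelian surface, $\iota$ is an action of $\mathcal O$, and $\eta:\mathcal O/3\mathcal O\simeq B[3]$ is $\mathcal O$-linear. The tori $(D\otimes\mathbb R)/\mathcal O$, with the complex structures given by $\mathfrak H$, form a geometric component $Y_1$. It is defined over $E_0:=\mathbb Q(\omega)$. Let $\mathcal B_1\to Y_1$ be the universal surface.

**4.4.1. A group action.** The elements $\omega$, $1-\omega$, and $j$ normalize $\mathcal O$. They generate a group whose image in $D^\times/\mathbb Q^\times$ is dihedral of order $12$. Consider the pairs $(a,b)$ with $a$ in this group and $b\in a\mathcal O^\times$ of positive reduced norm. Each pair gives an automorphism $\phi:x\mapsto axb^{-1}$ of the lattice $\mathcal O$.

Let $\Theta_1$ be the finite image of the group of pairs in $D^\times/\mathbb Q^\times\times{\rm GL}(\mathcal O/3\mathcal O)$, under $(a,b)\mapsto(a,\phi)$. It acts on the moduli scheme and on the universal surface by
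$$(B,\iota,\eta)\mapsto(B,\ \iota\circ{\rm int}(a)^{-1},\ \eta\circ\phi^{-1}).$$
This action is defined over $\mathbb Q$. It preserves $Y_1$, on which it is induced by the action of $b$ on $\mathfrak H$.

Put $\mathfrak P:=(1-\omega)\mathcal O$, so that $\mathcal O/\mathfrak P=\mathbb F_3[j]=\mathbb F_9$. Each $\phi$ acts semilinearly on $\mathbb F_9$. The pair $(j,(1+j)^{-1}j)$ gives multiplication by $1+j$, which has order $8$. The pair $(1-\omega,1-\omega)$ gives the Frobenius map. So the image $\Sigma$ of $\Theta_1$ in ${\rm GL}(\mathcal O/\mathfrak P)$ has order $16$.

Let $X$ be the quotient of $Y_1$ by the kernel of $\Theta_1\to\Sigma$. We claim that $X$ has genus $0$. It is dominated by the quotient of $\mathfrak H$ by $\mathcal O^1\cap(1+\mathfrak P)$. The image of $\mathcal O^1$ in $\mathbb F_9^\times$ has order at most $4$ and contains $-1$. So this quotient is a cover of $\mathcal O^1\backslash\mathfrak H$ of degree at most $2$. It can be branched only at the two elliptic points of order $2$, which proves the claim.

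**4.4.2. The local data.** Let $r:=\lfloor g/2\rfloor\ge1$. Put $Y:=Y_1^r$ and $\Theta:=\Theta_1\wr\mathfrak S_r$. Let $\mathcal B$ be the external product $\mathcal B_1^r$, multiplied by $C_i$ if $g$ is odd.

Let $y_0\in Y_1$ be the image of the fixed point of $\omega$ in $\mathfrak H$. The nine pairs $(\omega^m,\omega^n)$ fix $y_0$ and act faithfully on its fibre. So $(\mathbb Z/3)^2\wr\mathfrak S_r$ fixes $(y_0,\dots,y_0)$ and acts faithfully on its fibre. By 4.2.1, for each odd $\ell$ we can take $n_\ell$ to be the $\ell$-part of $9^rr!$.

For $\ell=2$, let $F:=\mathbb Q_2^{\rm nr}$, and let $\Pi$ be a Sylow $2$-subgroup of $\mathfrak S_r$. By 4.2.1 there is a surjection
$$\chi:{\rm Gal}(\overline F/F)\to\Sigma\wr\Pi$$
whose field is linearly disjoint from $F(C_i[3])$. The twist of $X^r$ by $\chi$ is a product of Weil restrictions of conics over finite extensions of $F$. These fields have trivial Brauer group, so the twist has an $F$-point. Choose $y\in Y(\overline F)$ above it.

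Consider the pairs $(\sigma,\theta)\in{\rm Gal}(\overline F/F)\times(\Theta_1\wr\Pi)$ such that $\theta$ lifts $\chi(\sigma)$ and $\theta\sigma(y)=y$. They form a closed subgroup that surjects onto ${\rm Gal}(\overline F/F)$. By projectivity this surjection has a section. The section gives a homomorphism $\xi$ lifting $\chi$, with $\xi(\sigma)\sigma(y)=y$.

On the $3$-torsion $(\mathcal O/3\mathcal O)^r$ of the resulting form, the Galois group acts through $\xi$. So $n_2$ is divisible by $16^r|\Pi|$, and by $8\cdot16^r|\Pi|$ if $g$ is odd.

Lemma 4.2 now gives an anisotropic $A$ with $T(g)\mid d(A)$. Its Galois image contains a Zariski dense subgroup of ${\rm SL}_1(D)^r$, so its $r$ surface factors are geometrically simple. Thus (b) applies, and $d(A)=T(g)$. This completes the proof of (c).

**4.5. Example: simple varieties with compact factors.** Let $K:=\mathbb Q(\zeta_5)$. Let $J$ be the Jacobian of $y^2=x^5+1$, with its principal polarization and its action of $O_K$. Let $J'$ be $J$ with the action composed with $\zeta_5\mapsto\zeta_5^2$. The two CM types have exactly one embedding in common. So the hermitian form of $J^{n-1}\times J'$ has signatures $(n,0)$ and $(n-1,1)$.

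Let $Y$ be the geometric component through this point of the corresponding PEL moduli scheme with level $3$ structure. Let $\mathcal B$ be the universal abelian scheme. Its geometric monodromy is commensurable with an arithmetic subgroup of the group $G:={\rm Res}_{\mathbb Q(\sqrt5)/\mathbb Q}\,{\rm SU}$ of the hermitian form, and such a subgroup is Zariski dense in $G$. The group $G$ is $\mathbb Q$-simple and has a compact real factor. So it has no non-trivial rational unipotent elements, and all fibres of $\mathcal B$ are anisotropic.

The group $\Theta:=\mu_{10}\wr\mathfrak S_{n-1}$ of automorphisms of $J^{n-1}\times J'$ acts by changing the level structure. It fixes the given point and acts faithfully on its fibre. Lemma 4.2 and 4.2.1 give an $A$ of dimension $2n$ with
$$10^{n-1}(n-1)!\ \big|\ d(A).$$
An open subgroup of the Galois image lies in $H_A(\mathbb Q_2)$ by [5]. Hence $H_A^{\rm der}=G$, so $A$ has compact factors and does not have CM. For $n\ge3$ the commutant of $G$ is the field $K$, so $A$ is geometrically simple. This proves (d) and ends the proof of Theorem 1.2. $\square$
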